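# A Nonsmooth Dynamics View of Adaptive Restart for Nesterov's Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive restart is a common way of running Nesterov's method when the curvature of the objective is unknown. Whether its three standard rules (function, gradient and speed restart) achieve the optimal convergence rates has been an open question. We show that none of them does, by studying the method as a damped particle in a nonsmooth potential. For convex functions the error after $k$ steps can be of order $k^{-3/2}$. For strongly convex functions with condition number $\kappa$, the worst-case contraction factor of function and gradient restart is exactly $1-1/\kappa$. We also prove that adaptive restart does accelerate. For a universal $\eta>0$, all three rules converge as $O(k^{-1-\eta})$ on every smooth convex function, and speed restart reaches accuracy $\epsilon$ in $O(\kappa^{1/(1+\eta)}\log(1/\epsilon))$ steps under strong convexity.

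## 1 Introduction

Let $f:\mathbb R^d\to\mathbb R$ be convex with a 1-Lipschitz gradient. Gradient descent, $x_{k+1}=x_k-\nabla f(x_k)$, has error $O(1/k)$. If $f$ is $\mu$-strongly convex and $\kappa\equiv1/\mu$, it reaches accuracy $\epsilon$ in $O(\kappa\log(1/\epsilon))$ steps. Momentum improves these bounds to the optimal $O(1/k^2)$ and $O(\sqrt\kappa\log(1/\epsilon))$ [1], but the two improvements use different parameters, and the second requires $\mu$.

França, Robinson and Vidal [2] studied this distinction for accelerated variants of ADMM. They modeled the algorithms by second-order differential inclusions, such as

$$\ddot X+\frac3t\dot X\in-\partial F(X),\tag{1}$$

and analyzed them with Lyapunov functions. Their rates exhibit a tradeoff: decaying damping is optimal for convex objectives, whereas the optimal linear rate comes from a constant damping tuned to $\mu$. Damping schedules that interpolate between the two regimes also use $\mu$ [3].

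In practice the tradeoff is often avoided by *adaptive restart*, which is not considered in [2]. One uses decaying damping and resets the momentum whenever a simple test detects an overshoot. O'Donoghue and Candès [4] introduced the function and gradient tests, with experiments and a heuristic analysis suggesting that they recover the optimal rate. Su, Boyd and Candès [5] introduced the speed test and proved linear convergence of the restarted differential equation. Gradient restart is known to keep the $O(1/k^2)$ rate in dimension one [6], and to converge linearly, at a nonaccelerated rate, under strong convexity [7]. Optimal or nearly optimal rates are available for other schemes, which alter the reset [8] or schedule the restarts [9–11].

For the original rules in dimension $d>1$, to our knowledge, the optimal rates have been neither proved nor excluded, and no improvement over the order of gradient descent has been established. We address both questions by carrying the approach of [2] over to this setting. Our contributions are as follows.

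- We show that the function and gradient tests can stay *silent forever* on a strongly convex function in the plane. This determines their worst-case linear rate, which is not accelerated.
- We show that all three tests can fire *too often*. This destroys the $O(1/k^2)$ rate and the $\sqrt\kappa$ complexity.
- We prove that all three rules are nevertheless *polynomially faster than gradient descent* on convex functions, and that speed restart is also polynomially faster under strong convexity.

| method | convex: error | strongly convex: steps | proof |
|---|---|---|---|
| gradient descent | $\Theta(k^{-1})$ | $\Theta(\kappa\log\frac1\epsilon)$ | classical |
| optimal methods | $\Theta(k^{-2})$ | $\Theta(\sqrt\kappa\log\frac1\epsilon)$ | [1] |
| function or gradient restart | $\Omega(k^{-3/2})$, $O(k^{-1-\eta})$ | $\Theta(\kappa\log\frac1\epsilon)$ | Props. 1–3 |
| speed restart | $\Omega(k^{-3/2})$, $O(k^{-1-\eta})$ | $\Omega(\kappa^{2/3}\log\frac1\epsilon)$, $O(\kappa^{\frac1{1+\eta}}\log\frac1\epsilon)$ | Props. 2–4 |

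*Table 1: Worst-case rates over all dimensions, for large $\kappa$ and $\epsilon\le\kappa^{-2}$. The constant $\eta>0$ is universal.*

Sec. 2 collects background. Sec. 3 defines the restart rules and describes the associated dynamics. The rates are stated in Sec. 4 and proved in Sec. 5, and Sec. 6 concludes. Elementary facts about the momentum coefficients are checked in the Appendix.

## 2 Preliminaries

### 2.1 Notation

The norm is Euclidean. We write $f^\star$ for the minimum of $f$, $x^\star$ for a minimizer, and $D\equiv\|x_0-x^\star\|$ for the initial distance. The letters $c,C$ denote positive constants that may change from line to line. They are universal unless stated otherwise.

### 2.2 The nonsmooth potential

**Assumption 1.** The function $f$ is convex, has a minimizer, and has a 1-Lipschitz gradient.

A general Lipschitz constant $L$, with step size $1/L$, reduces to this case by scaling. For a proper closed convex function $F$, let $J_F(x)\equiv\operatorname{argmin}_w\{F(w)+\frac12\|w-x\|^2\}$.

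**Theorem 1** (Moreau; see [12, Thm. 18.15]). *A function $f$ is convex with a 1-Lipschitz gradient if and only if $f(x)=\min_w\{F(w)+\frac12\|w-x\|^2\}$ for a proper closed convex $F$. In this case $x-\nabla f(x)=J_F(x)$.*

Thus $f\le F$, and the two functions have the same minimum and the same minimizers. Their conjugates differ by $\frac12\|\cdot\|^2$. Hence, for $0<\mu<1$, $f$ is $\mu$-strongly convex if and only if $F$ is $\nu$-strongly convex, where

$$1+\nu=(1-\mu)^{-1}.$$

### 2.3 Momentum coefficients

**Assumption 2.** We have $\beta_0=0$ and $\beta_j=(t_j-1)/t_{j+1}$ for $j\ge1$. Here either $t_j=(j+1)/2$, as in [5], or $t_1=1$ and $t_{j+1}=\frac12+\sqrt{t_j^2+1/4}$, as in [4, 13].

In both cases $\beta_1=0$, $t_j\ge(j+1)/2$ and $t_{j+1}^2-t_{j+1}\le t_j^2$. Define

$$\sigma_0\equiv0,\qquad\sigma_j\equiv1+\beta_{j-1}\sigma_{j-1},\qquad\tau_j\equiv\sigma_1+\dots+\sigma_j .$$

These are the speed and the distance traveled after $j$ steps on a linear function of unit slope.

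**Lemma 1.** *The following hold.*

1. *For $j\ge1$, $\frac{j-1}{j+2}\le\beta_j\le\frac{j-1}{j+3/2}$.*
2. *The numbers $\gamma_j\equiv(1+\beta_j)(1+\beta_{j+1})/(4\beta_{j+1})$ are nonincreasing and tend to 1.*
3. *We have $\sigma_1=\sigma_2=1$. For $j\ge2$, $\frac58\le(1-\beta_j)\sigma_j\le\frac67$, or equivalently $\frac17\le\sigma_{j+1}-\sigma_j\le\frac38$.*
4. *For $j\ge1$, $\sigma_j\ge(j+2)/4$, $\sigma_j^2\le\tau_j$, and $j^2/8\le\tau_j\le j^2$.*

## 3 Restart rules and dynamical systems

### 3.1 The three rules

A *phase* starts from a point $z$, with $x_0=x_{-1}=z$, and performs for $j=1,2,\dots$ the updates

$$y_{j-1}=x_{j-1}+\beta_{j-1}(x_{j-1}-x_{j-2}),\qquad x_j=y_{j-1}-\nabla f(y_{j-1}).\tag2$$

Let $v_j\equiv x_j-x_{j-1}$ and $g_j\equiv\nabla f(y_{j-1})$. The three tests are

- *function:* $f(x_j)>f(x_{j-1})$;
- *gradient:* $\langle g_j,v_j\rangle>0$;
- *speed:* $\|v_j\|<\|v_{j-1}\|$ and $j\ge j_0$, for a fixed $j_0\ge3$.

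When the chosen test holds we say that it *fires*. The phase then ends, and a new one starts from $x_j$. The first two steps of a phase are gradient steps, so no test fires there. We use $j$ for the index within a phase and $k$ for the total number of steps.

Two standard facts will be used. First, smoothness and convexity give

$$f(x_j)-f(x_{j-1})\le\langle g_j,v_j\rangle+\tfrac12\|g_j\|^2.\tag3$$

Second, let $\xi_j\equiv x_j+(t_j-1)v_j$. By [13, Lemma 4.1], applied to $F$ with zero smooth part, the quantity

$$\mathcal L_j\equiv t_j^2\big(F(x_j)-f^\star\big)+\tfrac12\|\xi_j-x^\star\|^2\tag4$$

is nonincreasing within a phase, and $\mathcal L_1\le\frac12\|z-x^\star\|^2$. The proof only needs $t_{j+1}^2-t_{j+1}\le t_j^2$. Since $x_j=(1-1/t_j)x_{j-1}+\xi_j/t_j$, it follows that

$$\|x_j-x^\star\|\le\|z-x^\star\|,\qquad F(x_j)-f^\star\le2\|z-x^\star\|^2/j^2.\tag5$$

### 3.2 The underlying dynamics

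In [2], a nonsmooth objective is replaced by its Moreau envelope in order to carry out the Lyapunov analysis. We go in the opposite direction. By Theorem 1, the updates (2) are exactly

$$g_j=\beta_{j-1}v_{j-1}-v_j\in\partial F(x_j),\tag6$$

which is an implicit discretization of (1). Three motions of (1) guide the proofs, all of which are carried out in discrete time.

*Orbits.* The spiral $X(t)=t^{-3/2}e^{i\omega t}$ solves (1) in the plane for $F(x)=\frac{\omega^2}2\|x\|^2+\frac9{40}\|x\|^{10/3}$. The potential decreases along it, although convergence is slow.

*Collisions.* Suppose that $m$ coordinates fall down unit slopes for $n$ steps, so that the potential decreases by about $mn$ per step. If one coordinate hits a steep wall, it can raise the potential by about $n^2$. When $n\gg m$, this single collision stops all the other coordinates.

*Free fall.* On a linear potential no test fires. A restart therefore certifies that $F$ bends, and convexity limits how often this can happen.

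## 4 Convergence rates

Assumptions 1 and 2 hold throughout. We start with the lower bounds.

**Proposition 1.** *Let $0<\mu\le1/10$. For every $\mu$-strongly convex $f$, and any choice of restart times,*

$$f(x_k)-f^\star\le\tfrac12(1-\mu)^{k-1}D^2\qquad(k\ge1).\tag7$$

*There are a $\mu$-strongly convex $f$ on $\mathbb R^2$ and a point $x_0\ne x^\star$ for which the function and gradient tests never fire and*

$$\|x_k-x^\star\|^2\ge c\,k^{-3}(1-\mu)^kD^2\qquad(k\ge1).\tag8$$

**Proposition 2.** *For every sufficiently large $\kappa$ (depending only on $j_0$) and every $N$, there are a separable, piecewise quadratic, $\kappa^{-1}$-strongly convex $f$ and a point $x_0\neq x^\star$ such that, under each of the three rules,*

$$\|x_k-x^\star\|^2\ge c\,\exp\big(-Ck/\kappa^{2/3}\big)D^2\qquad(k\le N).\tag9$$

*In particular, for every large $N$ there is a convex problem in dimension $O(\sqrt N)$ on which all three rules give*

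$$f(x_N)-f^\star\ge c\,D^2/N^{3/2}.\tag{10}$$

The next two results show that acceleration is only partly lost.

**Proposition 3.** *There are universal constants $\eta\in(0,1)$ and $C$ such that, for every $f$ and each of the three rules,*

$$f(x_k)-f^\star\le\frac{C\,D^2}{k^{1+\eta}}\qquad(k\ge1).\tag{11}$$

*The same bound holds for any rule that restarts only at steps where at least one of the three tests fires.*

**Proposition 4.** *If $f$ is $\kappa^{-1}$-strongly convex, speed restart satisfies*

$$\|x_k-x^\star\|\le2\exp\big(-ck/\kappa^{1/(1+\eta)}\big)D,\tag{12}$$

*where $c>0$ depends only on $j_0$.*

Some comments are in order.

- By (7) and (8), the worst-case asymptotic factor of function and gradient restart is exactly $1-1/\kappa$ in squared distance. Gradient descent achieves $(1-1/\kappa)^2$. The upper bound (7) is elementary and similar in nature to the rate in [7]. The new part is (8).
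- The bound (10) shows that the one-dimensional guarantee of [6] does not extend to general dimension.
- Propositions 1 and 4 separate the rules. Of the three, only speed restart has a worst-case linear rate of better order than gradient descent.
- Our value of $\eta$ is small, and we do not determine the exact exponent in the convex case. Propositions 2 and 3 place it in $(1,3/2]$.

## 5 Proofs of the main results

### 5.1 Derivation of the orbit

Rotating trajectories in the plane were used in [14] to show that the heavy ball method does not accelerate. Here we use a spiral with varying radial steps.

*Proof of Proposition 1.* Let $H_k\equiv F(x_k)-f^\star+\frac12\|v_k\|^2$. Every step, including one that follows a restart, has $g_k+v_k=\beta v_{k-1}$ for some $\beta\in[0,1]$. Strong convexity of $F$ gives, for $k\ge2$,

$$F(x_k)-F(x_{k-1})\le\langle g_k,v_k\rangle-\tfrac\nu2\|v_k\|^2\le\tfrac12\|v_{k-1}\|^2-\tfrac{1+\nu}2\|v_k\|^2-\tfrac12\|g_k\|^2 .$$

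It also gives $\frac12\|g_k\|^2\ge\nu(F(x_k)-f^\star)$. Hence $(1+\nu)H_k\le H_{k-1}$. Since $H_1\le D^2/2$ by the definition of $J_F$, we obtain (7).

For (8), identify $\mathbb R^2$ with $\mathbb C$. Choose $\theta\in(0,\pi/2)$ with $\sin^2\theta=\mu$, so that $\nu=\tan^2\theta$. Define

$$\zeta_1\equiv1,\qquad\zeta_k\equiv\frac{2\beta_k\cos\theta}{1+\beta_k}\,e^{i\theta}\zeta_{k-1}\quad(k\ge2).$$

The radii $r_k\equiv|\zeta_k|$ decrease strictly to zero. For $k\ge2$,

$$\zeta_k+\beta_k(\zeta_k-\zeta_{k-1})=\frac{1+\beta_k}{2\cos\theta}e^{i\theta}\zeta_k=(1+\nu_k)\zeta_{k+1},\qquad1+\nu_k\equiv\frac{\gamma_k}{\cos^2\theta}.\tag{13}$$

By Lemma 1(2), $\nu_k$ is nonincreasing and $\nu_k\ge\nu$. So there is a continuous nondecreasing function $a(r)\ge\nu$ with $a(r_{k+1})=\nu_k$ for $k\ge2$ and $a(r)=\nu_2$ for $r\ge r_3$. The radial function $\Phi(x)\equiv\int_0^{|x|}a(r)r\,dr$ is $\nu$-strongly convex, with $\nabla\Phi(x)=a(|x|)x$.

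To enter the spiral from rest we add one hinge:

$$F(x)\equiv\Phi(x)+\max\{0,\langle h,x-\zeta_2\rangle\},\qquad h\equiv\zeta_1-(1+\nu_2)\zeta_2 .$$

Let $f$ be the Moreau envelope of $F$. With $P\equiv(1+\beta_2)/(2\beta_2)$ we have

$$h=(P-1-\nu_2-iP\tan\theta)\,\zeta_2 .$$

Lemma 1(1) gives $P\in[\frac94,\frac52]$, $\gamma_2\le\frac98$ and $r_3/r_2\le\frac8{13}$. Since $\mu\le1/10$, we also have $1+\nu_2\le\frac54$ and $\tan\theta\le\frac13$. Thus the angle between $h$ and $\zeta_2$ is at most $\pi/4$. As $\frac8{13}<\frac1{\sqrt2}$, the disk $|x|\le r_3$ lies in the interior of the half-plane $\Pi$ on which the hinge vanishes. In particular $x^\star=0$.

Take $x_0\in\zeta_1+\partial F(\zeta_1)$, so that $1\le|x_0|\le3$ and $x_1=\zeta_1$. Since $\zeta_1-\zeta_2=\nabla\Phi(\zeta_2)+h\in\partial F(\zeta_2)$, we get $x_2=\zeta_2$. By (13), $x_k=\zeta_k$ for as long as no restart occurs.

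It remains to check the tests for $k\ge3$. We have

$$\langle g_k,v_k\rangle=\nu_{k-1}r_k^2\Big(1-\frac{1+\beta_k}{2\beta_k}\Big)<0,$$

so the gradient test does not fire. For $k\ge2$, the point $J_\Phi(\zeta_k)$ lies on the segment $[0,\zeta_k]\subset\Pi$. Hence $f(\zeta_k)$ equals the Moreau envelope of $\Phi$ at $\zeta_k$, which is a nondecreasing function of $r_k$. So the function test does not fire either. Finally,

$$r_k\ge(\cos\theta)^{k-1}\prod_{j=2}^k\frac{j-1}{j+1/2}\ge c\,k^{-3/2}(1-\mu)^{k/2}.\qquad\square$$

### 5.2 Derivation of the collisions

*Proof of Proposition 2.* Let $m\equiv\lceil\kappa^{1/3}\rceil$ and $n\equiv160m$. For large $\kappa$ we have $n\ge j_0$, $\nu\tau_n\le1/7$ and $c\le m\nu\tau_n\le C$. We construct a problem on which every phase has exactly $n$ steps.

*Free motion.* Let $\pi_0=1,\pi_1,\dots,\pi_n$ be one phase for the scalar potential $\nu w^2/2$. Write $\pi_{j-1}-\pi_j=\nu\omega_j$. Then (6) reads $\omega_j=\beta_{j-1}\omega_{j-1}+\pi_j$. By induction on $j\le n$, we have $\pi_j\le1$, $\omega_j\le\sigma_j$ and $\pi_j\ge1-\nu\tau_j$. Therefore

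$$\tfrac67\le\pi_j\le1,\qquad\tfrac67\sigma_j\le\omega_j\le\sigma_j .$$

Lemma 1(3)–(4) now gives

$$0\le\omega_{j+1}-\omega_j\le1\quad(2\le j<n),\qquad\omega_n>32m.\tag{14}$$

Put $q\equiv\pi_n$. Then $1-q\in[\frac67\nu\tau_n,\nu\tau_n]$, so $e^{-C/m}\le q\le e^{-c/m}$.

*The potential.* Let $d\equiv\lfloor N/n\rfloor+2m+1$. For $i=0,\dots,d-1$ define

$$A_i\equiv(1-1/m)^{i/2},\qquad h_i\equiv A_iq^i\pi_{n-1},\qquad a_i\equiv A_iq^i\nu\omega_n,$$

$$F_i(w)\equiv\frac\nu2(w+h_i)^2+\frac34(1+\nu)a_i\max\{0,-w\}.$$

Let $F(x)=\sum_iF_i(x^{(i)})$, and let $f=\sum_if_i$ be its Moreau envelope. Since $\nu h_i\le a_i/\omega_n\le a_i/4$, we have

$$[-a_i/2,\,0]\subset\partial F_i(0).\tag{15}$$

Thus $x^\star=0$. Start from $x_0^{(i)}=A_i-h_i$. Then $D^2\le\sum_iA_i^2\le m$.

*The trajectory.* Number the phases from zero. We claim that phase $i$ behaves as follows, for as long as coordinate $i$ exists.

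- Coordinates $l<i$ equal zero from step 1 onwards.
- Coordinates $l>i$ move freely: $x_j^{(l)}+h_l=A_lq^i\pi_j$ for $j\le n$.
- Coordinate $i$ moves freely and reaches zero at step $n-1$. At step $n$ it moves to $-a_i/4$.
- No test fires before step $n$, and all three fire at step $n$.

We argue by induction on $i$. By (15), the first step sends coordinate $i-1$ from $-a_{i-1}/4$ to zero. It stays there because $\beta_1=0$. The free formulas hold because they give nonnegative values.

During steps $2,\dots,n-1$, every moving coordinate decreases within $[0,\infty)$ and has a positive gradient. So the function and gradient tests do not fire. By (14), neither does the speed test.

At step $n$, write $a=a_i$. Free motion would take coordinate $i$ to $-a$. The wall adds $3a/4$, so it lands at $-a/4$, with gradient at most $-a/2$. By (15), $f_i(-a/4)-f_i(0)=a^2/32$. Its previous speed was $a\omega_{n-1}/\omega_n\ge3a/4$. Consequently, coordinate $i$ contributes

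- at least $a^2/8$ to $\langle g_n,v_n\rangle$;
- exactly $a^2/32$ to $f(x_n)-f(x_{n-1})$;
- at least $a^2/2$ to $\|v_{n-1}\|^2-\|v_n\|^2$.

Now consider a coordinate $l>i$, and put $b_l\equiv\nu A_lq^i$. Its gradient at step $n$ and the derivative $f_l'(x_{n-1}^{(l)})$ lie in $[0,b_l]$. Its last two speeds are $b_l\omega_{n-1}$ and $b_l\omega_n$. Its contributions to the three quantities are therefore at least $-b_l^2\omega_n$, $-b_l^2\omega_n$ and $-2b_l^2\omega_n$. Since $\sum_{l>i}A_l^2\le mA_i^2$,

$$\sum_{l>i}b_l^2\omega_n\le ma^2/\omega_n<a^2/32 .$$

All three quantities are thus positive, which proves the claim.

*The rate.* Let $k\le N$ and $I\equiv\lfloor k/n\rfloor$. For the $m$ indices $I+m<l\le I+2m$,

$$x_k^{(l)}\ge A_lq^{I+1}(1-q^m)\ge c\,e^{-CI/m}.$$

Hence $\|x_k\|^2\ge c\,m\,e^{-CI/m}$. Since $D^2\le m$ and $I/m\le k/\kappa^{2/3}$, this gives (9). For (10), take $\kappa=N^{3/2}$ and use $f(x)-f^\star\ge\|x\|^2/(2\kappa)$. $\square$

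### 5.3 A Lyapunov analysis in free fall

The Lyapunov functions in [2] are centered at a minimizer. We center ours at a freely falling particle, so that the estimate becomes an equality on linear potentials. The result is a discrete, nonlocal analog of De Giorgi's energy dissipation inequality [15].

**Lemma 2.** *There is a universal $\vartheta\in(0,1/4]$ with the following property. Let $x_0=z\in\operatorname{dom}F$, and let $x_1,\dots,x_n$ be the first $n$ iterates of a phase. Define*

$$\lambda\equiv\tau_n/\vartheta,\qquad p\equiv J_{\lambda F}(z),\qquad G\equiv(z-p)/\lambda,\qquad E\equiv F(z)-F(p)-\lambda\|G\|^2\ge0 .$$

*Then*

$$F(z)-F(x_n)\ge\frac{\|x_n-z\|^2}{2\tau_n}+\vartheta\Big(E+\frac\lambda2\|G\|^2\Big).\tag{16}$$

*If any of the three tests fires at step $n$, then*

$$E>\|G\|^2/3600.\tag{17}$$

*Proof.* Since $G\in\partial F(p)$, the convex function

$$B(x)\equiv F(x)-F(p)-\langle G,x-p\rangle$$

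is nonnegative, with $B(p)=0$ and $B(z)=E$. Introduce the deviations from free fall,

$$u_j\equiv x_j-z+\tau_jG,\qquad d_j\equiv u_j-u_{j-1}=v_j+\sigma_jG,\qquad u_0=d_0=0 .$$

By (6) and the definition of $\sigma_j$,

$$b_j\equiv g_j-G=\beta_{j-1}d_{j-1}-d_j\in\partial B(x_j).$$

*Dissipation.* Let $Q\equiv-\sum_{j=1}^n\langle b_j,d_j\rangle$. Young's inequality gives

$$Q\ge\sum_{j=1}^n\Big(1-\frac{\beta_{j-1}+\beta_j}2\Big)\|d_j\|^2+\frac{\beta_n}2\|d_n\|^2 .$$

By Lemma 1(3), the coefficient in parentheses is at least $5/(8\sigma_j)$. The total coefficient of $\|d_n\|^2$ is at least $1/2$. Applying the same bound to the first $n-1$ terms of $Q$, we also get

$$Q\ge\tfrac12\|d_{n-1}\|^2+\|d_n\|^2-\|d_{n-1}\|\|d_n\|\ge\tfrac14\|d_{n-1}\|^2 .$$

Together with the Cauchy–Schwarz inequality, these bounds yield

$$\sum_j\frac{\|d_j\|^2}{\sigma_j}\le\frac85Q,\qquad\Big(\sum_j\|d_j\|\Big)^2\le\frac85\tau_nQ,\qquad\|d_{n-1}\|,\|d_n\|\le2\sqrt Q.\tag{18}$$

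*Energy.* Let $\rho_j\equiv\lambda-\tau_j\ge3\lambda/4$, so that $x_j-p=u_j+\rho_jG$. Consider the point $w\equiv p+(\rho_j/\rho_{j-1})(x_{j-1}-p)$. Convexity gives $B(w)\le(\rho_j/\rho_{j-1})B(x_{j-1})$ and $B(x_j)\le B(w)+\langle b_j,x_j-w\rangle$. The multiples of $G$ cancel in $x_j-w$, and we obtain

$$\frac{B(x_j)}{\rho_j}-\frac{B(x_{j-1})}{\rho_{j-1}}\le\Big\langle b_j,\frac{u_j}{\rho_j}-\frac{u_{j-1}}{\rho_{j-1}}\Big\rangle .$$

Put $e_j\equiv\lambda/\rho_j-1$ and $m_j\equiv e_j-e_{j-1}=\lambda\sigma_j/(\rho_{j-1}\rho_j)$. Multiplying by $\lambda$ and summing,

$$\frac{B(x_n)}{1-\vartheta}-E\le-Q+\sum_je_{j-1}\langle b_j,d_j\rangle+\sum_jm_j\langle b_j,u_j\rangle.\tag{19}$$

We show that both sums are at most $C\vartheta Q$. Since $\sigma_j^2\le\tau_n$,

$$m_j\le2\sigma_j/\lambda\le2\vartheta/\sigma_j .$$

Moreover, for $j<n$,

$$|\beta_jm_{j+1}-m_j|\le C/\lambda .$$

Indeed, $|\beta_j\sigma_{j+1}-\sigma_j|\le3$, and the factor $\lambda/(\rho_{j-1}\rho_j)$ changes by at most $C\sigma_{j+1}/\lambda^2$ from $j$ to $j+1$.

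For the first sum, use $\langle b_j,d_j\rangle\le\frac12(\|d_{j-1}\|^2-\|d_j\|^2)$. Summation by parts bounds it by $\frac12\sum_jm_j\|d_j\|^2\le C\vartheta Q$.

The second sum equals

$$\sum_{j<n}(\beta_jm_{j+1}-m_j)\langle d_j,u_j\rangle-m_n\langle d_n,u_n\rangle+\sum_jm_j\beta_{j-1}\langle d_{j-1},d_j\rangle .$$

By (18), $\|u_j\|\le\sum_i\|d_i\|\le C\sqrt{\tau_nQ}$. The three terms are therefore at most $C\tau_nQ/\lambda$, $C\sigma_n\sqrt{\tau_n}\,Q/\lambda$ and $C\vartheta Q$, respectively. Each of these is at most $C\vartheta Q$.

The constants do not depend on $\vartheta\le1/4$. Fix $\vartheta$ so small that $(1-\vartheta)(1-C\vartheta)\ge4/5$. Then (19) gives

$$B(x_n)+\tfrac45Q\le(1-\vartheta)E.\tag{20}$$

By (18), $\frac45Q\ge\|u_n\|^2/(2\tau_n)$. Substituting this in (20) and expanding $B(x_n)-B(z)$ and $\|u_n\|^2$ gives (16).

*The tests.* Suppose that $E\le\|G\|^2/3600$. By (18) and (20), $\|d_{n-1}\|$ and $\|d_n\|$ are at most $\|G\|/20$. Hence $\|b_n\|\le\|G\|/10$. As $g_n=G+b_n$ and $v_n=-\sigma_nG+d_n$,

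$$\langle g_n,v_n\rangle\le-\tfrac45\sigma_n\|G\|^2,\qquad\tfrac12\|g_n\|^2\le\tfrac23\|G\|^2 .$$

So the gradient test does not fire, and by (3) neither does the function test. For $n\ge3$, Lemma 1(3) gives $\|v_n\|-\|v_{n-1}\|\ge(\frac17-\frac1{10})\|G\|\ge0$. So the speed test does not fire. $\square$

### 5.4 Counting the restarts

Consider consecutive completed phases with starting points $z_i\in\operatorname{dom}F$. Let $\lambda_i,p_i,G_i,E_i$ be given by Lemma 2, and put $s_i\equiv\|G_i\|^2$. For $s\ge0$ define

$$T_i(s)\equiv E_i+\frac{\lambda_i}2(s_i-s),\qquad\Theta_i(s)\equiv\sup_x\big\{F(z_i)-F(x)-\sqrt s\,\|x-z_i\|\big\}.$$

The function $\Theta_i(s)$ is the gap at $z_i$ between $F$ and its $\sqrt s$-Lipschitz envelope. It is finite, and

$$\Theta_i\ge\max\{0,T_i\},\qquad\Theta_i(s_i)=E_i,\qquad\Theta_{i+1}\le\Theta_i-\vartheta T_i.\tag{21}$$

For the first relation, take $x=z_i$ and $x=p_i$. The second then follows from $F(x)\ge F(z_i)-E_i+\langle G_i,x-z_i\rangle$. For the third, the triangle inequality gives

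$$\Theta_{i+1}(s)-\Theta_i(s)\le F(z_{i+1})-F(z_i)+\sqrt s\,\|z_{i+1}-z_i\| .$$

Now use (16) and $\sqrt s\,r\le r^2/(2\vartheta\lambda_i)+\vartheta\lambda_is/2$.

For an interval $I$ of indices, set

$$\Lambda(I)\equiv\sum_{i\in I}\lambda_i,\qquad W(I)\equiv\sum_{i\in I}T_i\big(\min_{l\in I}s_l\big).$$

The next lemma is the source of acceleration. Its exponents add up to less than one, so it limits how finely a given descent can be split into phases.

**Lemma 3.** *There are universal constants $\alpha\in(0,1/4)$ and $K$ such that, for every interval $I$,*

$$\sum_{i\in I}E_i^{1-2\alpha}\lambda_i^\alpha\le K\,W(I)^{1-2\alpha}\Lambda(I)^\alpha.\tag{22}$$

*Proof.* Let $i_1<\dots<i_m$ be the indices at which $s_i$ is strictly smaller than all its predecessors in $I$, with $i_1=\min I$. Split $I$ into consecutive pieces $P_1,\dots,P_m$ starting at these indices. Write

$$W_l\equiv W(P_l),\qquad\Lambda_l\equiv\Lambda(P_l),\qquad e_l\equiv E_{i_l},\qquad\delta_l\equiv s_{i_{l-1}}-s_{i_l}>0\quad(l\ge2).$$

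The minimum of $s_i$ on $P_l$ is $s_{i_l}$. Hence

$$W(I)=\sum_lW_l+\frac12\sum_{l\ge2}\delta_l(\Lambda_1+\dots+\Lambda_{l-1}).\tag{23}$$

Sum the last relation of (21) over $P_l$ at $s=s_{i_l}$. The value of $\Theta(s_{i_l})$ after the piece is at most $e_l-\vartheta W_l$. This value is nonnegative, and for $l<m$ it is at least $T_{i_{l+1}}(s_{i_l})$. Since $e_l\le W_l$, we conclude that

$$\vartheta W_l\le e_l\le W_l,\qquad e_{l+1}\le(1-\vartheta)e_l+\tfrac12\Lambda_{l+1}\delta_{l+1}.\tag{24}$$

*A bound across pieces.* Call $l$ *fresh* if $l=1$ or $\Lambda_l\delta_l\ge\vartheta e_l$. If $l$ is not fresh, (24) gives $e_l\le(1-\vartheta/2)e_{l-1}$.

Group each fresh piece with the nonfresh pieces that immediately follow it. For the group headed by $l$, let $L_l$ be the total of $\lambda_i$ over the group. Let $S_l\equiv\Lambda_1+\dots+\Lambda_{l-1}+L_l$. By the geometric decay within groups and (24),

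$$\sum_lW_l^{1/2}\Lambda_l^{1/4}\le C\sum_{l\text{ fresh}}e_l^{1/2}L_l^{1/4}\le C\Big(\sum_{l\text{ fresh}}\frac{e_lS_l}{L_l}\Big)^{1/2}\Big(\sum_{l\text{ fresh}}\frac{L_l^{3/2}}{S_l}\Big)^{1/2}.$$

For fresh $l\ge2$,

$$e_lS_l/L_l\le e_l+\vartheta^{-1}\delta_l(\Lambda_1+\dots+\Lambda_{l-1}),$$

and for $l=1$ the left side is $e_1$. So (23) bounds the first sum by $2W(I)/\vartheta$. The second sum is at most $\sum L_l/\sqrt{S_l}\le2\sqrt{\Lambda(I)}$. Thus, for a universal $C_1\ge1$,

$$\sum_lW_l^{1/2}\Lambda_l^{1/4}\le C_1W(I)^{1/2}\Lambda(I)^{1/4}.$$

Hölder's inequality between this bound and $\sum_lW_l\le W(I)$ gives, for $0<\alpha<1/4$,

$$\sum_lW_l^{1-2\alpha}\Lambda_l^\alpha\le C_1^{4\alpha}\,W(I)^{1-2\alpha}\Lambda(I)^\alpha.\tag{25}$$

*Induction.* Choose $\alpha$ so small that $C_1^{4\alpha}\sqrt{1-\vartheta}<1$. Then choose $K$ with $C_1^{4\alpha}(1+K\sqrt{1-\vartheta})\le K$.

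We prove (22) by induction on the size of $I$, the empty case being trivial. The interval $P_l'\equiv P_l\setminus\{i_l\}$ is shorter than $I$. By (24),

$$W(P_l')\le W_l-e_l\le(1-\vartheta)W_l .$$

Since $1-2\alpha\ge1/2$, the induction hypothesis yields

$$\sum_{i\in P_l}E_i^{1-2\alpha}\lambda_i^\alpha\le\big(1+K\sqrt{1-\vartheta}\big)W_l^{1-2\alpha}\Lambda_l^\alpha .$$

Summing over $l$ and using (25) proves (22). $\square$

### 5.5 Derivation of the accelerated rates

*Proof of Proposition 3.* By (5), all iterates stay within distance $D$ of $x^\star$, and the first phase ends with $F-f^\star\le2D^2$. From then on, (16) shows that the values of $F$ at restart points are nonincreasing.

Fix $\Delta\in(0,2D^2]$ and put $M\equiv D^2/\Delta$. Consider the completed phases that end with $F-f^\star\in(\Delta/2,\Delta]$. They are consecutive, and by (5) each has length $n_i\le2\sqrt M$. Set the first one aside, and let $I$ index the others.

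For $i\in I$ we have $\Delta/2<F(z_i)-f^\star\le\Delta$ and $\lambda_i\le C_2M$, where $C_2\equiv4/\vartheta$. By (16),

$$W(I)\le\sum_{i\in I}T_i(0)\le\Delta/\vartheta.\tag{26}$$

On the other hand, by the definition of $p_i$,

$$T_i(0)=\max_x\Big\{F(z_i)-F(x)-\frac{\|x-z_i\|^2}{2\lambda_i}\Big\}.$$

Taking $x=z_i+\theta(x^\star-z_i)$ with $\theta\equiv\lambda_i/(2C_2M)\le1/2$, we find

$$T_i(0)\ge\frac{\theta\Delta}2-\frac{\theta^2D^2}{2\l_i}\ge c\,\frac{\lambda_i\Delta}M,\tag{27}$$

where $\l_i$ stands for $\lambda_i$. Together, (26) and (27) give $\Lambda(I)\le CM$.

Each of these phases ended because a test fired. By (17) and $\lambda_i\ge1$, we have $T_i(0)\le C\lambda_iE_i$. So (27) gives $E_i\ge c\Delta/M$. Lemma 3 now yields

$$|I|\,(c\Delta/M)^{1-2\alpha}\le C\Delta^{1-2\alpha}M^\alpha,\qquad\text{that is,}\qquad|I|\le CM^{1-\alpha}.$$

Since $n_i^2\le8\lambda_i$, the Cauchy–Schwarz inequality gives

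$$\sum_{i\in I}n_i\le\sqrt{8\,|I|\,\Lambda(I)}\le CM^{1-\alpha/2}.$$

The phase that was set aside obeys the same bound.

Now sum over dyadic values of $\Delta$. If a restart point $z$ with $F(z)>f^\star$ is reached after $k'$ steps, then

$$k'\le C\Big(\frac{D^2}{F(z)-f^\star}\Big)^{1-\alpha/2}.$$

With $1+\eta\equiv(1-\alpha/2)^{-1}$, this reads $F(z)-f^\star\le CD^2/(k')^{1+\eta}$.

Finally, let $x_k$ be any iterate, and let its phase start at $z$ after $k'<k$ steps. If $k'\le k/2$, then (5) gives $F(x_k)-f^\star\le8D^2/k^2$. Otherwise $F(x_k)\le F(z)$ by (16), and the previous bound applies. Since $f\le F$, (11) follows. $\square$

*Proof of Proposition 4.* In this proof, constants may depend on $j_0$. We first show that every phase either ends within $C\sqrt\kappa$ steps or has by then come to rest at $x^\star$.

Suppose that the test has not fired up to step $n\ge j_0$. Then $\|v_{j_0-1}\|\le\dots\le\|v_n\|$. Put

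$$R\equiv\|x_{j_0}-x^\star\|+\|v_{j_0}\| .$$

If $R=0$, the iterates stay at $x^\star$. Assume that $R>0$. By (6), $\|g_{j_0}\|\le2R$, so $F(x_{j_0})-f^\star\le2R^2$ and $\mathcal L_{j_0}\le CR^2$.

The monotonicity of (4) shows that $\xi_j$, and hence $x_j$, stay within distance $CR$ of $x^\star$ for $j\ge j_0$. Using $v_j=(\xi_j-x_{j-1})/t_j$ and strong convexity, we get

$$\|v_j\|\le CR/j,\qquad\|x_j-x^\star\|\le C\sqrt\kappa\,R/j\qquad(j>j_0).$$

Choose $m>j_0$ with $m\le C\sqrt\kappa$ such that the second bound is at most $R/2$ at $j=m$. If $n\ge m$, then

$$R\le\|x_m-x^\star\|+m\|v_m\|\le R/2+m\|v_n\|\le R/2+CRm/n .$$

Hence $n\le C\sqrt\kappa$, as claimed.

Now apply Proposition 3 from any restart point. By strong convexity, all iterates that come at least $C\kappa^{1/(1+\eta)}$ steps later are at most half as far from $x^\star$. Unless the method has come to rest, another restart occurs within $C\sqrt\kappa$ further steps, and $\sqrt\kappa\le\kappa^{1/(1+\eta)}$. In between, (5) keeps the distance from exceeding its value at the earlier restart point. Iterating proves (12). $\square$

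## 6 Conclusion

We analyzed the three standard restart rules through the nonsmooth potential that underlies a smooth convex function. None of them attains the optimal rates. The function and gradient tests can miss a slowly decaying orbit, and all three tests can be triggered repeatedly by collisions that involve a small part of the motion. However, a Lyapunov function centered at free fall shows that every restart uses up part of the available convexity. This yields a polynomial improvement over gradient descent.

Three problems remain open: the exact exponent in (11), the corresponding exponent for speed restart under strong convexity, and the extension of the upper bounds to general composite objectives. The lower bounds already apply to restarted FISTA, since they use a zero nonsmooth term.

## Appendix A: Properties of the momentum coefficients

*Proof of Lemma 1.* For $t_j=(j+1)/2$ we have $\beta_j=\frac{j-1}{j+2}$ and $\gamma_j=1+\frac3{4j(j+2)}$, which gives (1) and (2).

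For the second sequence, the increments $\delta_j\equiv t_{j+1}-t_j$ decrease and exceed $1/2$. Part (1) is equivalent to the two inequalities

$$3t_j\ge j+2+(j-1)\delta_j,\qquad\tfrac52t_j\le j+\tfrac32+(j-1)\delta_j .$$

The first is the sum of $t_j-1\ge(j-1)\delta_j$ and $2t_j\ge j+1$. The second is checked directly for $j=1,2$, using $t_2=1.618\ldots$ and $t_3=2.193\ldots$. For $j\ge3$ it follows from $t_j\le(3j+2)/5$, which holds because $t_3<2.2$ and $\delta_j<0.6$.

For (2), put $u\equiv1/t_{j+1}$ and $w(u)\equiv\sqrt{1+u^2/4}-u/2\in(0,1]$. The recursion for $t_j$ gives

$$4\gamma_j=\big(1+(1-u)^{-1/2}\big)\big(1+w(u)\big).$$

The logarithmic derivative of the first factor is at least $1/4$. Since $w'\ge-w/2$, that of the second is at least $-1/4$. Hence $\gamma_j$ is a nondecreasing function of $u$, with value 1 at $u=0$. This proves (2).

When $\beta_j=\frac{j-1}{j+r-1}$, one has $\sigma_j=\frac{j+r-1}{r+1}$ for $j\ge2$. Comparing with $r=3$ and $r=5/2$ by means of (1), we get, for both sequences and $j\ge2$,

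$$\frac{j+2}4\le\sigma_j\le\frac{2j+3}7,\qquad\frac{5}{2j+3}\le1-\beta_j\le\frac3{j+2}.$$

Multiplying these gives (3), since $\sigma_{j+1}-\sigma_j=1-(1-\beta_j)\sigma_j$. For (4), note that $\sigma_1^2=\tau_1$ and $\sigma_j^2-\sigma_{j-1}^2\le\sigma_j$ for $j\ge2$. The bounds on $\tau_j$ follow by summing $(j+2)/4\le\sigma_j\le j$. $\square$
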